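\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,bm,paralist}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
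\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\bnu}{\bm{\nu}}

\begin{document}

\title{A short proof of the convergence rates of\\ deep ReLU networks for multiclass classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bos and Schmidt-Hieber bounded the truncated Kullback-Leibler risk of sparse
ReLU networks that approximately minimize the cross-entropy loss. We give a
short proof of their theorem. The stochastic error is controlled by one
quadratic inequality for the $B$-th root of the likelihood ratio, where $B$ is
the truncation level. The approximation error is controlled by a telescoping
identity for the logarithm. The only external input is the standard
approximation theorem for H\"older functions, which the original proof also
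uses. The argument extends to smaller networks, for which the rate is linear
in the number of classes.
\end{abstract}

\section{Introduction}

A classifier with softmax output reports a probability for every class, and it
is natural to ask how accurate these probabilities are. For sparse deep ReLU
networks trained with the cross-entropy loss, an answer was given by Bos and
Schmidt-Hieber \cite[Theorem 3.3]{BSH}. Their theorem allows both the true and
the estimated probabilities to be arbitrarily small, which makes the proof
long in two places. First, log-likelihood ratios are unbounded. The oracle
inequality in \cite{BSH} therefore treats small probabilities separately, and
handles the rest with a ghost sample, moment bounds of all orders and
Bernstein's inequality for a normalized process. Second, to undo the softmax,
the network must approximate the logarithm near its singularity. This is done
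with local Taylor polynomials, a partition of unity and multiplication
networks.

The closest simplification we know is that of Yara and Terada \cite{YT}, who
replace the first part by the localized bracketing entropy theory of
\cite{vdG}. Their oracle inequality concerns the Hellinger loss and exact
likelihood maximizers, so it does not give the theorem of \cite{BSH}; see also
Section \ref{sec.Hellinger}. An oracle inequality for the truncated risk in
terms of empirical entropy is derived in \cite{Liu}, assuming a lower bound on
the estimated probabilities.

In this note each of the two parts is reduced to an elementary formula. For the
first, it is
\begin{equation}\label{eq.quadratic}
 1\wedge\log(1/u)\le(1-u)+2(1-u)^2,\qquad u>0.
\end{equation}
Applied to the $B$-th root of the likelihood ratio, this leads directly to the
risk truncated at level $B$, and Jensen's inequality takes the place of
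empirical process theory. For the second, the logarithm on $[2^{-J},1]$ is, up
to an additive constant that the softmax ignores, a sum of $J$ clipped and
rescaled copies of the smooth function $\log(1+u)$, $u\in[0,1]$. The
approximation theorem that is needed for the class probabilities anyway then
also takes care of the logarithm.

Both steps build on known ideas. Summing fractional moments of likelihood
ratios over a countable model is the method of Barron and Cover \cite{BC} and
Zhang \cite{Zhang}. Comparisons of such moments with Kullback-Leibler type
risks appear in \cite{WS,GM}. Dyadic intervals were used by Telgarsky
\cite{Tel} to approximate the reciprocal, and by Zhang, Shi and Zhou
\cite[Theorem 2.4]{ZSZ} to reduce the logarithm to a smooth function; both glue
the pieces with a partition of unity. Adding up clipped pieces instead is a
device used for the reciprocal in \cite{OAS}. The $\chi^2$ bound on the
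approximation error and its integration follow \cite{BSH}, except that we apply
the bound before normalizing. Our contribution is to choose and combine these
steps so that the full theorem follows in a few pages. The result is stated in
Section \ref{sec.results}. Apart from Theorem \ref{thm.SH}, everything we use
is proved below.

\textit{Notation:} Bold letters stand for vectors, and univariate functions act
on vectors entry by entry. We write $\|\cdot\|_\infty$ for the largest absolute
entry of a vector and, for a function, for the supremum of this quantity over
its domain. The set of probability vectors in $\R^K$ is $\mS^K$. Minimum and
maximum are denoted by $\wedge$ and $\vee$, and $0\log 0=0$. Both $a\lesssim b$
and $a=O(b)$ mean that $a$ is at most a constant times $b$; the dependence of
the constant is specified where the notation is used.

\section{The multiclass classification model}

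The data $(\bX_i,\bY_i)$, $i=1,\dots,n$, are independent copies of a pair
$(\bX,\bY)$. Here $\bX\in[0,1]^d$, and the label $\bY$ is a standard basis
vector of $\R^K$, $K\ge2$. The target is
$\bp_0=(p^0_1,\dots,p^0_K)^\top$ with $p_k^0(\bx)=\PP(Y_k=1\mid\bX=\bx)$.

Call a measurable function $\bp:[0,1]^d\to\mS^K$ a \emph{candidate} if
$\log\bp$ is bounded. Its cross-entropy loss is
$\ell(\bp)=-\frac1n\sum_{i=1}^n\bY_i^\top\log\bp(\bX_i)$. The log-likelihood
ratio
\[
 Z_{\bp}:=\bY^\top\big(\log\bp_0(\bX)-\log\bp(\bX)\big)
\]
is integrable, and $\ell(\bp)-\ell(\bp_0)$ is the average of $n$ independent
copies of it. Conditioning on $\bX$ gives
\begin{equation}\label{eq.LR}
 \E\big[e^{-Z_{\bp}}\big]=\E\Big[\sum_{k:\,p_k^0(\bX)>0}p_k(\bX)\Big]\le1.
\end{equation}
For $0<B\le\infty$, the Kullback-Leibler divergence truncated at $B$ is
$\KL_B(\bp,\bq)=\sum_kp_k\,(B\wedge\log(p_k/q_k))$. Set
\[
 r_B(\bp):=\E\big[\KL_B(\bp_0(\bX),\bp(\bX))\big]=\E[B\wedge Z_{\bp}].
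\]
For an estimator $\widehat\bp$ with values in a class $\mF$ of candidates, the
truncated risk and the optimization error of \cite{BSH} are
\[
 R_B(\bp_0,\widehat\bp):=\E\big[r_B(\widehat\bp)\big],\qquad
 \Delta_n(\bp_0,\widehat\bp):=\E\Big[\ell(\widehat\bp)-\inf_{\bp\in\mF}\ell(\bp)\Big],
\]
where the expectations are over the data. Clearly $R_B\le B$ and
$\Delta_n\ge0$.

\subsection{Deep ReLU networks}\label{sec.networks}

Let $\sigma(x)=x\vee0$ and $\sigma_{\bv}\by=\sigma(\by-\bv)$. A network of
depth $L$ with widths $\bfm=(m_0,\dots,m_{L+1})$ is a function
\[
 \bff(\bx)=W_L\sigma_{\bv_L}W_{L-1}\cdots W_1\sigma_{\bv_1}W_0\bx,
 \qquad W_j\in[-1,1]^{m_{j+1}\times m_j},\quad \bv_j\in[-1,1]^{m_j}.
\]
Its width is $\max_{1\le j\le L}m_j$, and its sparsity is the total number of
nonzero entries of the $W_j$ and $\bv_j$. The networks of sparsity at most $s$
form the class $\mF_{\id}(L,\bfm,s)$. For $m_0=d$ and $m_{L+1}=K$, let
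$\mF_{\bPhi}(L,\bfm,s)$ consist of the functions $\bPhi\circ\bff$ on $[0,1]^d$
with $\bff\in\mF_{\id}(L,\bfm,s)$, where $\Phi_k(\bx)=e^{x_k}/\sum_je^{x_j}$ is
the softmax. These functions are continuous and positive, hence candidates.
Both terms of $\log\Phi_k(\bx)=x_k-\log\sum_je^{x_j}$ are $1$-Lipschitz for
$\|\cdot\|_\infty$, so
\begin{equation}\label{eq.Lip}
 \|\log\bPhi(\bx)-\log\bPhi(\by)\|_\infty\le2\|\bx-\by\|_\infty.
\end{equation}

We combine networks in two ways, neither of which creates new nonzero
parameters. If $f$ and $g$ have depths $L$ and $L'$, then $g\circ\sigma\circ f$
is a network of depth $L+L'+1$. Networks of equal depth with a common input can
be run in parallel, with their outputs stacked or summed, and then the widths
add. In both cases the sparsities add.

\section{Main Results}\label{sec.results}

The assumptions on $\bp_0$ are those of \cite{BSH}. With $b$ the largest
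integer strictly below $\beta>0$, the H\"older ball $C^\beta([0,1]^d,Q)$
consists of the functions $f$ with
\[
 \sum_{\|\bnu\|_1\le b}\|\partial^{\bnu}f\|_\infty
 +\sum_{\|\bnu\|_1=b}\,\sup_{\bx\ne\by}
 \frac{|\partial^{\bnu}f(\bx)-\partial^{\bnu}f(\by)|}{\|\bx-\by\|_\infty^{\beta-b}}\le Q,
\]
where $\bnu$ runs over multi-indices.

\begin{definition}[Small Value Bound]
We write $\bp_0\in\mG_\alpha(\beta,Q,C)$ if every $p_k^0$ lies in
$C^\beta([0,1]^d,Q)$ and obeys the small value bound
\begin{equation}\label{eq.SVB}
 \PP\big(p_k^0(\bX)\le t\big)\le Ct^\alpha,\qquad 0<t\le1.
\end{equation}
\end{definition}

For $0\le\alpha\le1$, consider the two rates
\[
 \psi_n:=K\,n^{-\frac{(1+\alpha)\beta}{(1+\alpha)\beta+d}}
 \quad\le\quad
 \phi_n:=K^{\frac{(1+\alpha)\beta+(3+\alpha)d}{(1+\alpha)\beta+d}}\,
 n^{-\frac{(1+\alpha)\beta}{(1+\alpha)\beta+d}}.
\]

\begin{theorem}[Main Risk Bound]\label{thm.main}
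There is a constant $A=A(d,\beta)$ with the following property. Let
$\bp_0\in\mG_\alpha(\beta,Q,C)$ with $0\le\alpha\le1$, let $c\ge1$ and
$\phi\ge\psi_n$, and suppose that
\begin{compactitem}
 \item[(i)] $A\log_2(n)\le L\le c\,n\phi$,
 \item[(ii)] $\min_{1\le i\le L}m_i\ge c^{-1}n\phi$,
 \item[(iii)] $c^{-1}n\phi\log(n)\le s\le c\,n\phi\log(n)$.
\end{compactitem}
If $n\ge n_0(\alpha,\beta,d,Q,C,c)$, then for every $B\ge2$ and every estimator
$\widehat\bp$ with values in $\mF_{\bPhi}(L,\bfm,s)$,
\[
 R_B(\bp_0,\widehat\bp)\le5\Delta_n(\bp_0,\widehat\bp)+11c\,B\phi L\log^2(n).
\]
In particular, $\Delta_n(\bp_0,\widehat\bp)\le C''B\phi L\log^2(n)$ implies
$R_B(\bp_0,\widehat\bp)\le C'B\phi L\log^2(n)$ with $C'=5C''+11c$.
\end{theorem}

The choice $\phi=\phi_n$ gives \cite[Theorem 3.3]{BSH}, with $c$ standing for
the constants that are implicit in conditions (i)--(iii) there. The choice
$\phi=\psi_n$ gives a rate that is linear in $K$. Since $n_0$ depends on
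neither $K$ nor $B$, both may grow with $n$. The range $B\ge2$ is the one
treated in \cite{BSH}, where it enters through Theorem 3.5. For $0<B<2$, the
inequality $R_B\le R_2$ gives the bound with $2$ in place of $B$ on the right.

\subsection{Relationship with Hellinger distance}\label{sec.Hellinger}

One might try to prove an oracle inequality for the squared Hellinger distance
$H^2(\bp,\bq)=1-\sum_k\sqrt{p_kq_k}$ and convert it afterwards. This loses a
factor of order $B$ at least: for $\bp=(t,1-t)^\top$ and $\bq=(0,1)^\top$, we
have $\KL_B(\bp,\bq)\ge(B-1)t$ and $H^2(\bp,\bq)\le t$. The optimization error
would enter as $B\Delta_n$, and the last assertion of Theorem \ref{thm.main}
would come out with $B^2$ instead of $B$. This is why we take the $B$-th root
of the likelihood ratio rather than its square root.

\subsection{Oracle Inequality}

Let $\mN(\delta,\mF)$ be the smallest number of candidates
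$\bq_1,\bq_2,\dots$, not necessarily in $\mF$, such that each $\bp\in\mF$
satisfies $\|\log\bp-\log\bq_j\|_\infty\le\delta$ for some $j$.

\begin{theorem}[Oracle Inequality]\label{thm.oracle}
Let $B\ge2$ and $\delta>0$, and let $\mF$ be a class of candidates with
$\mN(\delta,\mF)<\infty$. Every estimator $\widehat\bp$ with values in $\mF$
satisfies
\[
 R_B(\bp_0,\widehat\bp)\le5\Big(\inf_{\bp\in\mF}r_\infty(\bp)
 +\Delta_n(\bp_0,\widehat\bp)+\frac{B\log\mN(\delta,\mF)}{n}\Big)+6\delta.
\]
\end{theorem}

Theorem 3.5 of \cite{BSH} allows a leading constant close to one and a weaker
covering metric. Neither feature is needed for the main risk bound. For
networks we use the following entropy bound. It is the usual rounding argument,
as in \cite[Lemma 5]{SH}, and is proved in Appendix \ref{app}.

\begin{lemma}\label{lem.cover}
If $n\ge9$ and $d\vee K\vee(L+1)\le s\le n$, then
\[
 \log\mN\big(1/n,\mF_{\bPhi}(L,\bfm,s)\big)\le s(L+7)\log(n).
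\]
\end{lemma}

\section{Proofs}

\subsection{Approximation related results}

We quote one result. It is quoted in \cite{BSH} as well, and involves neither
likelihoods nor singular functions.

\begin{theorem}[{\cite[Theorem 5]{SH}}]\label{thm.SH}
Let $f\in C^\gamma([0,1]^r,Q)$, and let $t\ge1$ and
$N\ge(\gamma+1)^r\vee(Q+1)e^r$ be integers. There is a network $\widetilde f$
of depth $8+(t+5)(1+\lceil\log_2(r\vee\gamma)\rceil)$, width
$6(r+\lceil\gamma\rceil)N$ and sparsity at most $141(r+\gamma+1)^{3+r}N(t+6)$
such that, on $[0,1]^r$,
\[
 |\widetilde f-f|\le(2Q+1)(1+r^2+\gamma^2)6^rN2^{-t}+Q3^\gamma N^{-\gamma/r}.
\]
\end{theorem}

We always take $t=\lceil(1+\gamma/r)\log_2N\rceil$. The network then has depth
$O(\log N)$, width $O(N)$, sparsity $O(N\log N)$ and error
$O((Q+1)N^{-\gamma/r})$, with constants depending only on $r$ and $\gamma$.

For an integer $J\ge1$, put $\eps=2^{-J}$ and $\pi(x)=(x\vee\eps)\wedge1$.

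\begin{lemma}\label{lem.log}
Let $a>0$. For all sufficiently large $J$, there is a network $G$ of depth
$O(J)$, and of width and sparsity $O(2^{aJ})$, such that
\[
 \big|G(x)-\log(\pi(x)/\eps)\big|\lesssim J\eps^2\qquad\text{for all }x\in\R.
\]
The constants and the threshold for $J$ depend only on $a$.
\end{lemma}

\begin{proof}
For $j=1,\dots,J$, consider the ramp
\[
 T_j(x):=2^j\big(\sigma(x-2^{-j})-\sigma(x-2^{1-j})\big)\in[0,1].
\]
The point of $[2^{-j},2^{1-j}]$ nearest to $x$ is $2^{-j}(1+T_j(x))$. Therefore
\begin{equation}\label{eq.telescope}
 \sum_{j=1}^J\log\big(1+T_j(x)\big)
 =\sum_{j=1}^J\int_{2^{-j}}^{2^{1-j}}\mathbf 1_{\{y\le x\}}\,\frac{dy}{y}
 =\int_{\eps}^{\pi(x)}\frac{dy}{y}=\log\frac{\pi(x)}{\eps}.
\end{equation}
Each $T_j$ is a network of depth $J+2$, width two and sparsity $O(J)$. Indeed,
the first hidden layer holds the two ReLUs, and the second holds two copies of
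their difference, which is nonnegative. Then $j$ layers with the all-ones
$2\times2$ matrix double both copies, $J-j$ identity layers pass them on, and
the output reads one copy.

The function $u\mapsto\log(1+u)$ is infinitely differentiable on $[0,1]$.
Theorem \ref{thm.SH} with $r=1$, $\gamma=4/a$ and $N=\lceil2^{aJ/2}\rceil$
provides a network $g$ that approximates it to within $O(\eps^2)$. Set
$G:=\sum_{j=1}^Jg\circ\sigma\circ T_j$. The error bound follows from
\eqref{eq.telescope}. The depth of $G$ is $O(J)$, and its width and sparsity
are $O(J^22^{aJ/2})=O(2^{aJ})$.
\end{proof}

\begin{proposition}\label{prop.approx}
Let $\bp_0\in\mG_\alpha(\beta,Q,C)$ with $0\le\alpha\le1$, and let
$J\ge J_0(d,\beta,Q)$. There is a network $\bff$ of depth at most $AJ$, width
at most $AK2^{Jd/\beta}$ and sparsity at most $AKJ2^{Jd/\beta}$, such that
\[
 r_\infty(\bPhi\circ\bff)\lesssim KJ\eps^{1+\alpha}.
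\]
Here $A=A(d,\beta)\ge1$, and the implicit constant depends only on
$d,\beta,Q,C$.
\end{proposition}

\begin{proof}
Theorem \ref{thm.SH} with $N=\lceil2^{Jd/\beta}\rceil$ gives networks
$H_1,\dots,H_K$ of equal depth with $|H_k-p_k^0|\lesssim\eps$ on $[0,1]^d$.
Take $G$ from Lemma \ref{lem.log} with $a=d/\beta$, and let $\bff$ have the
components $G\circ\sigma\circ H_k$. By the rules of Section
\ref{sec.networks}, $\bff$ has the stated size.

Put $h_k=\pi(H_k)=\pi(\sigma(H_k))$ and $S=\sum_kh_k$. The map $\pi$ is
$1$-Lipschitz and moves points of $[0,1]$ by at most $\eps$. Together with
$h_k\ge\eps$, this shows
\begin{equation}\label{eq.h}
 |h_k-p_k^0|\lesssim\eps\qquad\text{and}\qquad p_k^0\vee\eps\lesssim h_k.
\end{equation}
Since $\bPhi(\log(\bh/\eps))=\bh/S$, Lemma \ref{lem.log} and \eqref{eq.Lip}
give $r_\infty(\bPhi\circ\bff)\le r_\infty(\bh/S)+O(J\eps^2)$. Using
$\log y\le y-1$, then $\sum_kp_k^0=1$, and finally \eqref{eq.h}, we obtain at
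every point of $[0,1]^d$
\[
 \sum_kp_k^0\log\frac{p_k^0}{h_k/S}
 \le\sum_kp_k^0\Big(\frac{p_k^0}{h_k}-1\Big)+S-1
 =\sum_k\frac{(p_k^0-h_k)^2}{h_k}
 \lesssim\sum_k\frac{\eps^2}{p_k^0\vee\eps}.
\]
By Fubini's theorem, \eqref{eq.SVB} and $t^{\alpha-1}\le\eps^{\alpha-1}$ for
$t\ge\eps$,
\[
 \E\Big[\frac1{p_k^0(\bX)\vee\eps}\Big]
 =1+\int_\eps^1\PP\big(p_k^0(\bX)\le t\big)\frac{dt}{t^2}
 \le1+C\eps^{\alpha-1}\log(1/\eps).
\]
The claim follows because $\log(1/\eps)\le J$ and $\eps^2\le\eps^{1+\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Asymptotic notation refers to $n\to\infty$ with $\alpha,\beta,d,Q,C,c$ fixed,
and is uniform in all other quantities. If $s>n$, then $c\phi\log(n)>1$ by
(iii), and the assertion follows from $R_B\le B$. So assume $s\le n$.

Let $J$ be the largest integer with
$2^J\le n^{\beta/((1+\alpha)\beta+d)}/\sqrt{\log n}$. Then $J\to\infty$ and
$J\le\log_2n$. Since $n\phi\ge n\psi_n=Kn^{d/((1+\alpha)\beta+d)}$ and
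$\alpha\le1$,
\[
 K2^{Jd/\beta}=o(n\phi)\qquad\text{and}\qquad KJ\eps^{1+\alpha}=O(\phi\log^2n).
\]
Take $A$ and $\bff$ from Proposition \ref{prop.approx}. By (i), the depth of
$\bff$ is at most $L$. We bring it to $L$ by inserting identity layers directly
after the input, which is nonnegative. These layers have width $d$ and use at
most $dL=O(n\phi)$ nonzero parameters. The resulting network has width
$o(n\phi)$ and sparsity $o(n\phi\log n)$. By (ii) and (iii), after adding
unconnected units, $\bPhi\circ\bff$ belongs to $\mF:=\mF_{\bPhi}(L,\bfm,s)$ for
large $n$. Hence $\inf_{\bp\in\mF}r_\infty(\bp)=O(\phi\log^2n)$.

Moreover, $d\vee K\vee(L+1)=O(n\phi)=o(s)$ and $L\ge\log_2n$. For large $n$,
Lemma \ref{lem.cover} thus gives
$\log\mN(1/n,\mF)\le2sL\log n\le2c\,n\phi L\log^2n$. Theorem \ref{thm.oracle}
with $\delta=1/n\le\phi$ now yields
\[
 R_B(\bp_0,\widehat\bp)\le5\Delta_n(\bp_0,\widehat\bp)
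 +10c\,B\phi L\log^2n+O(\phi\log^2n).
\]
As $L\ge\log_2n$, the last term is at most $cB\phi L\log^2n$ for large $n$.
\end{proof}

\subsection{Oracle inequality related results}

\begin{lemma}\label{lem.root}
If $Z$ is an integrable random variable with $\E[e^{-Z}]\le1$, and $B\ge2$,
then
\[
 \E\big[e^{-Z/B}\big]\le1-\frac{\E[B\wedge Z]}{5B}.
\]
\end{lemma}

\begin{proof}
We first check \eqref{eq.quadratic}. For $u\le1/2$, its right side is at least
one. For $u\ge1/2$, use $\log(1/u)\le1/u-1=(1-u)+(1-u)^2/u$. With
$U=e^{-Z/B}$, inequality \eqref{eq.quadratic} reads
\[
 \frac{B\wedge Z}{B}\le(1-U)+2(1-U)^2=5(1-U)+2(U^2-1).
\]
Take expectations, and note that $\E[U^2]\le(\E[e^{-Z}])^{2/B}\le1$ by Jensen's
inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.oracle}]
Put $\lambda=n/(5B)$ and, for a candidate $\bq$,
\[
 D(\bq):=r_B(\bq)-5\big(\ell(\bq)-\ell(\bp_0)\big).
\]
By independence, \eqref{eq.LR}, Lemma \ref{lem.root} and $1-y\le e^{-y}$,
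\[
 \E\big[e^{\lambda D(\bq)}\big]
 =e^{\lambda r_B(\bq)}\big(\E\big[e^{-Z_{\bq}/B}\big]\big)^n\le1.
\]
Let $\bq_1,\dots,\bq_{\mN}$ be a cover as in the definition of
$\mN=\mN(\delta,\mF)$. Changing $\log\bq$ by at most $\delta$ in sup-norm
changes each of $r_B(\bq)$ and $\ell(\bq)$ by at most $\delta$. Hence
$D(\widehat\bp)\le\max_jD(\bq_j)+6\delta$, and Jensen's inequality gives
\[
 \E[D(\widehat\bp)]
 \le\frac1\lambda\log\sum_{j=1}^{\mN}\E\big[e^{\lambda D(\bq_j)}\big]+6\delta
 \le\frac{5B\log\mN}{n}+6\delta.
\]
Finally,
$R_B(\bp_0,\widehat\bp)=\E[D(\widehat\bp)]+5\,\E[\ell(\widehat\bp)-\ell(\bp_0)]$,
and for every fixed $\bp\in\mF$,
\[
 \E[\ell(\widehat\bp)-\ell(\bp_0)]
 \le\Delta_n(\bp_0,\widehat\bp)+\E[\ell(\bp)-\ell(\bp_0)]
 =\Delta_n(\bp_0,\widehat\bp)+r_\infty(\bp).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC}
\textsc{Barron, A.~R., and Cover, T.~M.}
Minimum complexity density estimation.
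\emph{IEEE Trans. Inform. Theory 37} (1991), 1034--1054.

\bibitem{BSH}
\textsc{Bos, T., and Schmidt-Hieber, J.}
Convergence rates of deep ReLU networks for multiclass classification.
\emph{Electron. J. Stat. 16} (2022), 2724--2773.
Theorem numbers refer to arXiv:2108.00969, August 2021.

\bibitem{GM}
\textsc{Gr\"unwald, P.~D., and Mehta, N.~A.}
Fast rates for general unbounded loss functions: from ERM to generalized Bayes.
\emph{J. Mach. Learn. Res. 21} (2020). arXiv:1605.00252.

\bibitem{Liu}
\textsc{Liu, C., Tan, F., Xie, C., Zeng, Y., and Zhu, L.}
In-context learning as nonparametric conditional probability estimation: risk
bounds and optimality. arXiv:2508.08673 (2025).

\bibitem{OAS}
\textsc{Oko, K., Akiyama, S., and Suzuki, T.}
Diffusion models are minimax optimal distribution estimators.
In \emph{International Conference on Machine Learning} (2023).

\bibitem{SH}
\textsc{Schmidt-Hieber, J.}
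Nonparametric regression using deep neural networks with ReLU activation
function. \emph{Ann. Statist. 48} (2020), 1875--1897.

\bibitem{Tel}
\textsc{Telgarsky, M.}
Neural networks and rational functions.
In \emph{International Conference on Machine Learning} (2017).
arXiv:1706.03301.

\bibitem{vdG}
\textsc{van de Geer, S.}
\emph{Empirical Processes in M-Estimation}.
Cambridge University Press, 2000.

\bibitem{WS}
\textsc{Wong, W.~H., and Shen, X.}
Probability inequalities for likelihood ratios and convergence rates of sieve
MLEs. \emph{Ann. Statist. 23} (1995), 339--362.

\bibitem{YT}
\textsc{Yara, A., and Terada, Y.}
Nonparametric logistic regression with deep learning.
arXiv:2401.12482 (2024).

\bibitem{Zhang}
\textsc{Zhang, T.}
From $\eps$-entropy to KL-entropy: analysis of minimum information complexity
density estimation. \emph{Ann. Statist. 34} (2006), 2180--2210.

\bibitem{ZSZ}
\textsc{Zhang, Z., Shi, L., and Zhou, D.-X.}
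Classification with deep neural networks and logistic loss.
\emph{J. Mach. Learn. Res. 25} (2024). arXiv:2307.16792.

\end{thebibliography}

\appendix
\section{Further technicalities}\label{app}

\begin{proof}[Proof of Lemma \ref{lem.cover}]
We may take $s$ to be an integer. In each hidden layer, at most $s$ units have
a nonzero outgoing weight, and the others can be deleted. So we may assume that
all hidden layers have width $s$. Since $d,K\le s$, there are then
$P\le2(L+1)s^2$ parameter positions.

Round each parameter towards zero to a multiple of
$\eta:=(2n(L+1)s^{L+1})^{-1}$. For an input in $[0,1]^d$, let $\ba_j$ and
$\ba_j'$ be the values of layer $j$ before and after rounding. We claim that
\[
 \|\ba_j\|_\infty\le s^j,\qquad\|\ba_j-\ba_j'\|_\infty\le j\eta s^j,
 \qquad j=0,\dots,L+1.
\]
This is clear for $j=0$. A unit of layer $j+1$ receives a sum of at most $s$
terms, each a nonzero parameter times either an entry of $\ba_j$ or $-1$. By
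induction, each term has absolute value at most $s^j$ and changes by at most
$\eta s^j+j\eta s^j$ under rounding. As $\sigma$ is $1$-Lipschitz and
$\sigma(0)=0$, the claim follows. By \eqref{eq.Lip}, rounding therefore changes
the logarithm of the softmax output by at most $2(L+1)\eta s^{L+1}=1/n$.

A rounded network is described by a list of $s$ entries, each of which is blank
or names one of $P$ positions and one of at most $2/\eta$ nonzero values. The
number of such lists is at most
\[
 (1+2P/\eta)^s\le\big(9n(L+1)^2s^{L+3}\big)^s\le n^{s(L+7)}.\qedhere
\]
\end{proof}

\end{document}
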